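\documentclass{amsart}

\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\colim}{colim}
\newcommand{\spec}{Sp^{\Sigma}}
\newcommand{\BF}{Sp^{\mathbb{N}}}
\newcommand{\sm}{\wedge}
\newcommand{\boxprod}{\mathbin\square}
\newcommand{\cof}{\text{-cof}}
\newcommand{\inj}{\text{-inj}}

\begin{document}

\title{Principal fibrations of symmetric spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

A model category of spectra must be large enough to admit the usual
constructions, and yet have the homotopy theory of the $\Omega$-spectra
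alone. For ordinary spectra, Bousfield and Friedlander~\cite{BF} arrange
this by inverting the maps that induce isomorphisms of stable homotopy
groups. For symmetric spectra these maps are too few. Hovey, Shipley,
and Smith invert instead the maps that are isomorphisms on the
cohomology theories represented by injective $\Omega$-spectra. Their main
theorem~\cite[Theorem~3.4.4]{HSS} says that these stable equivalences
are the weak equivalences of a model category. In this paper we give a
short proof of that theorem, with the same three classes of maps, from
basic facts about simplicial sets and the countable small object
argument.

The difficulty lies in one statement. Call a level fibration
$p\colon X\to Y$ an $\Omega$-fibration if each $X_n$ is the homotopy
pullback of $Y_n\to\Omega Y_{n+1}\leftarrow\Omega X_{n+1}$. One must show
that an $\Omega$-fibration which is a stable equivalence is a level
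equivalence. The proof in~\cite[Lemma~3.4.15]{HSS} compares the fiber of
$p$ with its cofiber. It depends on the homotopy excision theorem, on
the theorem that isomorphisms of stable homotopy groups are stable
equivalences, and on the injective level model structure, which in turn
needs a cardinality argument.

Our observation is that \emph{every $\Omega$-fibration is principal}. The
definition says that $p$ is pulled back from the loops on its own shift,
and a looped fibration is always principal. So, if $F$ is the fiber of
$p$, there is a level homotopy fiber sequence
\[
X\xrightarrow{\ p\ }Y\xrightarrow{\ k\ }E
\]
in which $E$ is an injective $\Omega$-spectrum equivalent to the shift of
$F$. The cohomology class $k$ vanishes on $X$. If $p$ is a cohomology
isomorphism, then $k$ vanishes, and $p$ is equivalent to the projection
$Y\times\Omega E\to Y$. This projection is a cohomology isomorphism only
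if $\Omega E$ is contractible. The argument thus uses the cohomological
definition of stable equivalence directly. The one injective spectrum it
needs is given by a formula.

Several other proofs are known. The treatments in~\cite{MMSS}
and~\cite{Schwede} also pass through stable homotopy groups, and
Hovey~\cite{Hovey-spectra} applies Hirschhorn's existence theorem for
Bousfield localizations~\cite{Hirschhorn}. The most concise proof we know
is that of Malkiewich and Sarazola~\cite{MS}. It is a brief verification
of the hypotheses of the fibrant transfer theorem of~\cite{GMSV}, and the
work is done by the results it quotes: that theorem, which rests on
Smith's recognition theorem and the theory of accessible categories; the
stable model structure of~\cite{BF}; and the projective level model
structure on symmetric spectra. It describes the fibrations only between
fibrant objects, and it identifies its weak equivalences with the stable
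equivalences by comparison with the theorem of~\cite{HSS}. Our proof
uses no existence theorem for model structures, no model category other
than simplicial sets, no stable homotopy groups, and no cardinality
argument. It also gives explicit generators and describes all of the
fibrations.

Not every ingredient is new. The generating set $J$, its lifting
properties, Lemma~\ref{lem-injective}, and the concluding retract
argument are from~\cite{HSS}; we prove what we need of them. The
construction of injective spectra is a form of Godement's
resolution~\cite{Godement}, and the cobar construction is used for
injective replacement by Shulman~\cite{Shulman}. That a looped fibration
is principal is classical, and Goodwillie's delooping of the layers of
the Taylor tower~\cite{Goodwillie} is similar in spirit to
Proposition~\ref{prop-principal}. What we believe to be new is the
argument of Section~\ref{subsec-principal}. We work over simplicial sets
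throughout, and do not discuss properness or topological spectra.

{\em Organization.}
Section~\ref{sec-spectra} fixes definitions. Section~\ref{sec-stable}
contains the whole proof of the main result, Theorem~\ref{thm-main}.
Section~\ref{sec-further} is a supplement. It gives short proofs of the
results of~\cite{HSS} that make this model category useful: the Quillen
equivalence with ordinary spectra, the pushout product axiom, and the
monoid axiom.

{\em Notation.}
We write $f\perp p$ if $f$ has the left lifting property with respect to
$p$. For a set of maps $I$, the class $I\inj$ consists of the $p$ with
$I\perp p$, and $I\cof$ of the $f$ with $f\perp I\inj$. The inclusion
$\partial\Delta[r]_+\to\Delta[r]_+$ is denoted $i_r$. Numbered references
to~\cite{HSS} are to the arXiv version.

\section{Symmetric spectra}\label{sec-spectra}

This section is a review. The facts we assume about simplicial sets are
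listed in Section~\ref{subsec-sset}. Symmetric spectra are recalled in
Section~\ref{subsec-def}, and shifts and path spectra in
Section~\ref{subsec-paths}.

\subsection{Simplicial sets}\label{subsec-sset}

We use the standard model structure on pointed simplicial sets and the
following properties of it; see~\cite[Chapters~I and~II]{GJ}.
\begin{enumerate}
\item[(S1)] The pushout smash product $f\boxprod g$ of two monomorphisms
is a monomorphism, and is a weak equivalence if $f$ or $g$ is.
Equivalently, for a monomorphism $g\colon K\to L$ and a Kan fibration
$p\colon X\to Y$, the map
$\Hom_\square(g,p)\colon X^L\to X^K\times_{Y^K}Y^L$ is a Kan fibration,
and is trivial if $g$ or $p$ is.
\item[(S2)] The base change of a weak equivalence along a Kan fibration
is a weak equivalence.
\item[(S3)] A map between Kan fibrations over a common base is a weak
equivalence if and only if it is one on the fibers over each vertex.
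\end{enumerate}
A commutative square whose vertical maps are Kan fibrations is a
\emph{homotopy pullback} if its upper left corner maps to the pullback by
a weak equivalence. By (S2), this holds when both horizontal maps are
weak equivalences. By (S3), homotopy pullbacks placed side by side
compose to a homotopy pullback. None of this requires the base to be a
Kan complex.

\subsection{The category of symmetric spectra}\label{subsec-def}

Put $S^1=\Delta[1]/\partial\Delta[1]$, $S^p=(S^1)^{\sm p}$, and
$\Omega=(-)^{S^1}$. An \emph{ordinary spectrum} consists of pointed
simplicial sets $X_n$ and maps $\sigma\colon S^1\sm X_n\to X_{n+1}$ for
$n\ge0$. In a \emph{symmetric spectrum}, $\Sigma_n$ also acts on $X_n$,
and the iterates $\sigma^p\colon S^p\sm X_n\to X_{p+n}$ are
$\Sigma_p\times\Sigma_n$-equivariant. The resulting categories are $\BF$
and $\spec$. Without an adjective, ``spectrum'' means symmetric spectrum.

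A map $f$ is a \emph{level} equivalence, fibration, trivial fibration, or
trivial cofibration if every $f_n$ is a map of the corresponding kind.
A spectrum $X$ is \emph{level Kan} if every $X_n$ is a Kan complex. It is
an \emph{$\Omega$-spectrum} if, in addition, the adjoints
$\tilde\sigma\colon X_n\to\Omega X_{n+1}$ are weak equivalences.

Limits, colimits, and the spectra $X\sm K$ and $X^K$, for a pointed
simplicial set $K$, are formed level by level. If $X$ is an
$\Omega$-spectrum, so is $X^K$. We put
\[
\Map(X,Y)=\spec(X\sm\Delta[-]_+,Y),\qquad [X,Y]=\pi_0\Map(X,Y).
\]
The functor $X\mapsto X_n$ has a left adjoint $F_n$ and a right adjoint
$R_n$. Their levels are
\[
(F_nK)_m=(\Sigma_m)_+\sm_{\Sigma_{m-n}}S^{m-n}\sm K,\qquad
(R_nK)_m=K^{(F_mS^0)_n},
\]
where $(F_nK)_m=*$ for $m<n$. We have $\Map(F_nK,X)=X_n^K$ and
$F_nK\sm L=F_n(K\sm L)$.

Let $f\colon A\to B$ and $p\colon X\to Y$ be maps of spectra, and let $g$
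be a map of pointed simplicial sets. Define $f\boxprod g$ and
$\Hom_\square(g,p)$ level by level, and let $\Map_\square(f,p)$ be the map
from $\Map(B,X)$ to $\Map(B,Y)\times_{\Map(A,Y)}\Map(A,X)$. By adjunction,
\begin{equation}\label{eq-adj}
f\boxprod g\perp p\iff g\perp\Map_\square(f,p)\iff
f\perp\Hom_\square(g,p).
\end{equation}

The mapping cylinder factors $f$ as
$A\xrightarrow{c}Mf\xrightarrow{r}B$, with $r$ a simplicial homotopy
equivalence. The monomorphism $c$ is the composite $A\to A\vee B\to Mf$
of a cobase change of $*\to B$ and a cobase change of $A\sm i_1$.

\subsection{Shifts and paths}\label{subsec-paths}

The \emph{shift} of $X$ has levels $(\sh X)_n=X_{n+1}$, with $\Sigma_n$
permuting the first $n$ letters, and has the structure maps of $X$. The
shift of an $\Omega$-spectrum is an $\Omega$-spectrum. Let
$\chi_n\in\Sigma_{n+1}$ send $1$ to $n+1$, and $i$ to $i-1$ for $i>1$. The
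composites
\[
X_n\xrightarrow{\ \tilde\sigma\ }\Omega X_{n+1}
\xrightarrow{\ \Omega\chi_n\ }\Omega X_{n+1}
\]
form a natural map of spectra $\lambda\colon X\to\Omega\sh X$. Indeed,
they are equivariant because $\chi_n(1\times\gamma)=(\gamma\times1)\chi_n$
for $\gamma\in\Sigma_n$. They respect the structure maps because
$\sigma^2$ is equivariant and $\chi_{n+1}\circ(1\,2)=1\times\chi_n$.

Give $\Delta[1]$ the basepoint $0$, put $PZ=Z^{\Delta[1]}$, and let
$\varepsilon\colon PZ\to Z$ be evaluation at $1$. The fiber of
$\varepsilon$ is $\Omega Z$, and $\varepsilon$ is a level fibration if $Z$
is level Kan. The map $\min\colon\Delta[1]\sm\Delta[1]\to\Delta[1]$ induces
a section $\mu\colon PZ\to P(PZ)$ of $\varepsilon\colon P(PZ)\to PZ$. In
particular, $PZ$ is simplicially contractible for every $Z$. For a map
$k\colon Y\to Z$ we write
\[
Hk=Y\times_ZPZ.
\]

\section{The stable model category}\label{sec-stable}

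We begin in Section~\ref{subsec-injective} with stable equivalences and
the construction of injective spectra. In Section~\ref{subsec-main} we
state the main theorem and reduce it to Proposition~\ref{prop-key}. That
proposition is proved in Section~\ref{subsec-principal}.

\subsection{Injective spectra}\label{subsec-injective}

\begin{definition}
A spectrum $E$ is \emph{injective} if every map $A\to E$ extends along
every level trivial cofibration $A\to B$. A map $X\to Y$ is a
\emph{stable equivalence} if $[Y,E]\to[X,E]$ is bijective for all
injective $\Omega$-spectra $E$.
\end{definition}

\begin{lemma}\label{lem-injective}
Let $E$ be injective. Then $\Map(X,E)$ is a Kan complex for every $X$,
the spectrum $E$ is level Kan, $\Omega E$ is injective, and $[-,E]$ takes
level equivalences to bijections. In particular, level equivalences are
stable equivalences.
\end{lemma}

\begin{proof}
If $f$ is a monomorphism, (S1) and \eqref{eq-adj} show that $\Map(f,E)$ is
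a Kan fibration, which is trivial if $f$ is a level equivalence. Taking
$f$ to be $*\to X$ gives the first claim, and $X=F_nS^0$ gives the second.
The third holds because $-\sm S^1$ preserves level trivial cofibrations.
For the last, the mapping cylinder factors a level equivalence as a level
trivial cofibration followed by a simplicial homotopy equivalence.
\end{proof}

\begin{lemma}\label{lem-enough}
Every level Kan spectrum $X$ admits a level equivalence
$\iota\colon X\to E$ with $E$ injective.
\end{lemma}

\begin{proof}
Put $TZ=\prod_nR_nZ_n$. The units of the adjunctions give a natural map
$\eta\colon Z\to TZ$. At each level $n$, the counit gives a natural
retraction $s\colon(TZ)_n\to Z_n$ of $\eta$. If $Z$ is level Kan, then
$TZ$ is injective by adjunction, and so is level Kan again. Hence
$C^q=T^{q+1}X$ is injective for all $q\ge0$. Put $C^{-1}=X$. The maps
$d^i=T^i\eta T^{q-i}\colon C^{q-1}\to C^q$, for $0\le i\le q$, satisfy the
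same identities as the face inclusions
$\delta^i\colon\Delta[q-1]\to\Delta[q]$. At each level we have $sd^0=1$
and, by naturality, $sd^{i+1}=d^is$. Define
\[
E=\Bigl\{(e_q)\in\prod_{q\ge0}(C^q)^{\Delta[q]_+}\ :\
e_q\delta^i=d^ie_{q-1}\text{ for }q\ge1,\ 0\le i\le q\Bigr\},
\]
and let $\iota(x)_q$ be constant with value $(d^0)^{q+1}x$.

Let $f\colon A\to B$ be a level trivial cofibration. A map $A\to E$ is a
compatible family of maps $A\sm\Delta[q]_+\to C^q$, which we extend to $B$
by induction on $q$. At stage $q$ the extension is already prescribed on
$A\sm\Delta[q]_+\cup B\sm\partial\Delta[q]_+$. It exists because
$f\boxprod i_q$ is a level trivial cofibration and $C^q$ is injective.
So $E$ is injective.

Now fix a level $n$ and define $\rho\colon E_n\to X_n$ by $\rho(e)=se_0$.
Then $\rho\iota=1$. Let $\kappa_q\colon\Delta[q]\times\Delta[1]\to
\Delta[q+1]$ send the vertex $(a,0)$ to $0$ and $(a,1)$ to $a+1$, and put
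$h_q=se_{q+1}\kappa_q$. Since
$\kappa_q(\delta^i\times1)=\delta^{i+1}\kappa_{q-1}$, we have
$h_q(\delta^i\times1)=d^ih_{q-1}$. Thus $e\mapsto(h_q)$ is a homotopy
$E_n\to E_n^{\Delta[1]_+}$. At the end $1$, the map $h_q$ is
$se_{q+1}\delta^0=e_q$. At the end $0$, it is constant with value
$s(d^1)^{q+1}e_0=(d^0)^{q+1}se_0$. So $\iota\rho$ is homotopic to the
identity.
\end{proof}

\subsection{The main theorem}\label{subsec-main}

\begin{definition}
A map $f$ is a \emph{stable cofibration} if $f\perp p$ for all level
trivial fibrations $p$. A map $p$ is a \emph{stable fibration} if
$f\perp p$ whenever $f$ is a \emph{stable trivial cofibration}, that is,
both a stable cofibration and a stable equivalence. A level fibration
$p\colon X\to Y$ is an \emph{$\Omega$-fibration} if the squares
\begin{equation}\label{eq-square}
\begin{CD}
X_n @>\tilde\sigma>> \Omega X_{n+1}\\
@Vp_nVV @VV\Omega p_{n+1}V\\
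Y_n @>\tilde\sigma>> \Omega Y_{n+1}
\end{CD}
\end{equation}
are homotopy pullbacks for all $n\ge0$.
\end{definition}

A level trivial fibration is an $\Omega$-fibration, since the vertical
maps are then trivial fibrations. So is a level fibration between
$\Omega$-spectra, since the horizontal maps are then weak equivalences.

\begin{theorem}\label{thm-main}
The stable equivalences, stable cofibrations, and stable fibrations make
$\spec$ a cofibrantly generated model category. Its fibrations are the
$\Omega$-fibrations, its trivial fibrations are the level trivial
fibrations, and its fibrant objects are the $\Omega$-spectra.
\end{theorem}

The generators are those of~\cite{HSS}. Let $I$ consist of the maps
$F_ni_r$ for $n,r\ge0$. The natural map
$\tilde\sigma\colon X_n\to\Omega X_{n+1}$ is represented by a map
$F_{n+1}S^1\to F_nS^0$. Factor this through its mapping cylinder as
\[
F_{n+1}S^1\xrightarrow{\ c_n\ }M_n\xrightarrow{\ r_n\ }F_nS^0.
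\]
Let $J$ consist of the maps $c_n\boxprod i_r$ and the maps
$F_n(\Lambda^k[r]_+\to\Delta[r]_+)$ for all horns. We deduce the theorem
from the next two statements.

\begin{lemma}\label{lem-J}
The class $J\inj$ is the class of $\Omega$-fibrations.
\end{lemma}

\begin{proposition}\label{prop-key}
An $\Omega$-fibration which is a stable equivalence is a level
equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Limits and colimits exist, and the retract and two out of three axioms
can be read off from the definitions. By adjunction, $I\inj$ is the class
of level trivial fibrations, so $I\cof$ is the class of stable
cofibrations. The domains of $I$ and $J$ are finite colimits of spectra
$F_nK$ with $K$ finite, so maps out of them commute with sequential
colimits. The small object argument~\cite[Theorem~2.1.14]{Hovey-book}
therefore factors any map, functorially, as a map in $I\cof$ followed by
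one in $I\inj$, and likewise for $J$.

We claim that $J\cof$ is the class of stable trivial cofibrations. Let
$j\in J\cof$. By Lemma~\ref{lem-J}, $j$ lifts against level trivial
fibrations, so it is a stable cofibration. If $E$ is an
$\Omega$-spectrum, $j$ also lifts against
$E^{\Delta[r]_+}\to E^{\partial\Delta[r]_+}$, which is a level fibration
between $\Omega$-spectra. By \eqref{eq-adj},
\begin{equation}\label{eq-trivial}
\Map(j,E)\text{ is a trivial Kan fibration for every
$\Omega$-spectrum }E.
\end{equation}
So $j$ is a stable equivalence. Conversely, factor a stable trivial
cofibration as $f=pj$ with $j\in J\cof$ and $p\in J\inj$. Then $p$ is an
$\Omega$-fibration and a stable equivalence, hence a level trivial
fibration by Proposition~\ref{prop-key}. So $f\perp p$, and a lift
exhibits $f$ as a retract of $j$. This proves the claim.

It follows that the stable fibrations are the maps in $J\inj$, that is,
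the $\Omega$-fibrations. In particular, the fibrant objects are the
$\Omega$-spectra. By Proposition~\ref{prop-key} and
Lemma~\ref{lem-injective}, the stable fibrations that are stable
equivalences are exactly the maps in $I\inj$. The lifting and
factorization axioms are therefore statements about the pairs
$(I\cof,I\inj)$ and $(J\cof,J\inj)$, for which they hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-J}]
By adjunction, $p\colon X\to Y$ lies in $J\inj$ if and only if it is a
level fibration and each $\Map_\square(c_n,p)$ is a trivial Kan fibration.
Let $p$ be a level fibration. The functors $F_m$ take monomorphisms to
stable cofibrations, and $c_n$ is a composite of cobase changes of two
such maps. So $c_n$ is a stable cofibration, and $\Map_\square(c_n,p)$ is
a Kan fibration by (S1) and \eqref{eq-adj}. It is the bottom map of the
square
\[
\begin{CD}
X_n @>>> Y_n\times_{\Omega Y_{n+1}}\Omega X_{n+1}\\
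@Vr_n^*VV @VVr_n^*\times1V\\
\Map(M_n,X) @>>> \Map(M_n,Y)\times_{\Omega Y_{n+1}}\Omega X_{n+1}.
\end{CD}
\]
The left map is a homotopy equivalence. The right map is a base change of
a homotopy equivalence along a Kan fibration. By (S2), the bottom map is
a weak equivalence if and only if the top map is.
\end{proof}

\subsection{Principal fibrations}\label{subsec-principal}

Only Proposition~\ref{prop-key} remains. It follows from the existence of
classifying maps.

\begin{proposition}\label{prop-principal}
For every $\Omega$-fibration $p\colon X\to Y$ there are an injective
$\Omega$-spectrum $E$, a map $k\colon Y\to E$, and a level equivalence
$X\to Hk$ over $Y$.
\end{proposition}

\begin{proof}
The fiber of $p$ is an $\Omega$-spectrum, by (S3) applied to
\eqref{eq-square}. Write $p'\colon X'\to Y'$ for the shift of $p$. Its
fiber $F'$ is then an $\Omega$-spectrum too. Lemma~\ref{lem-enough} gives
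a level equivalence $F'\to E$ with $E$ injective. Since $E$ is level Kan,
it is an $\Omega$-spectrum.

The inclusion $F'\to Hp'=X'\times_{Y'}PY'$ is the base change of
$*\to PY'$ along the level fibration $Hp'\to PY'$. By (S2) it is a level
trivial cofibration. So $F'\to E$ extends to a map $u\colon Hp'\to E$,
which is again a level equivalence. Let
$q=(\varepsilon,Pp')\colon PX'\to Hp'$, and form the commutative diagram
\[
\begin{CD}
X @>\lambda>> \Omega X' @>>> PX' @>P(uq)\circ\mu>> PE\\
@VpVV @V\Omega p'VV @VqVV @VV\varepsilon V\\
Y @>>\lambda> \Omega Y' @>>{\gamma\mapsto(*,\gamma)}> Hp' @>>u> E.
\end{CD}
\]
The vertical maps are level fibrations by (S1); for $q$, use the
monomorphism $\partial\Delta[1]\to\Delta[1]$. Each square is a homotopy
pullback at every level. Indeed, the left one is isomorphic at level $n$
to \eqref{eq-square}, and the middle one is a pullback. In the right one
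both horizontal maps are level equivalences, the upper because $PX'$ and
$PE$ are contractible. So the outer rectangle is a homotopy pullback at
every level, and we take $k$ to be the composite of the bottom row.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Suppose that the $\Omega$-fibration $p\colon X\to Y$ is a stable
equivalence, and choose $k\colon Y\to E$ as in
Proposition~\ref{prop-principal}. The map $kp$ factors through $PE$, so it
is null in $[X,E]$. Hence $k$ is null in $[Y,E]$. Since $\Map(Y,E)$ is a
Kan complex, there is a homotopy $h\colon Y\sm\Delta[1]_+\to E$ from $k$
to the constant map. Pull back the two end inclusions along the level
fibration $Hh\to Y\sm\Delta[1]_+$. By (S2), this gives a chain of level
equivalences
\[
X\longrightarrow Hk\longrightarrow Hh\longleftarrow Y\times\Omega E
\]
commuting with the projections to $Y$. Therefore $Y\times\Omega E\to Y$ is
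a stable equivalence, and so is its retract $\Omega E\to *$. But
$\Omega E$ is itself an injective $\Omega$-spectrum, so
$[\Omega E,\Omega E]$ has one element and $\Omega E$ is simplicially
contractible. Thus $Y\times\Omega E\to Y$ is a level equivalence, and so
is $p$.
\end{proof}

The proof of Theorem~\ref{thm-main} is now complete.

\section{Further properties}\label{sec-further}

In Section~\ref{subsec-BF} we show that the model category just
constructed presents the stable homotopy category. In
Section~\ref{subsec-smash} we show that it is compatible with the smash
product.

\subsection{Comparison with ordinary spectra}\label{subsec-BF}

We use the following classical facts, which concern ordinary spectra
only; see~\cite[Section~2]{BF} and~\cite[Theorem~7.4]{MMSS}. Here
$K\sm X$ is $X\sm K$ with the factors written in the other order.
\begin{enumerate}
\item[(B1)] The category $\BF$ is a simplicial model category. The weak
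equivalences are the $\pi_*$-isomorphisms, the trivial fibrations are the
level trivial fibrations, and the fibrant objects are the
$\Omega$-spectra.
\item[(B2)] The formula $(QX)_n=\colim_j\Omega^j\Sing|X_{n+j}|$ defines an
$\Omega$-spectrum $QX$ and a natural $\pi_*$-isomorphism $X\to QX$. There
are natural associative and unital maps $K\sm QX\to Q(K\sm X)$ under
$K\sm X$.
\item[(B3)] The functor $S^1\sm-$ preserves $\pi_*$-isomorphisms. For $Y$
level Kan, a map $S^1\sm X\to Y$ is a $\pi_*$-isomorphism if and only if
its adjoint $X\to\Omega Y$ is.
\end{enumerate}
In both $\BF$ and $\spec$ the trivial fibrations are level equivalences.
By Ken Brown's lemma~\cite[Lemma~1.1.12]{Hovey-book}, so are all weak
equivalences between $\Omega$-spectra. The forgetful functor
$U\colon\spec\to\BF$ has a left adjoint $V$, given by Kan extension. The
adjunction is simplicial, since $U$ commutes with $(-)^K$.

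\begin{theorem}\label{thm-BF}
The pair $(V,U)$ is a Quillen equivalence.
\end{theorem}

This is~\cite[Theorem~4.3.2]{HSS}. We prove it by checking directly that
the functor proposed in~\cite[Section~1.4]{HSS} is inverse to $U$. The
check uses bispectra, whose use in such comparisons is due to Hopkins;
see~\cite{Hovey-spectra}.

A \emph{bispectrum} $B$ consists of ordinary spectra $B^m$ and maps
$S^1\sm B^m\to B^{m+1}$ in $\BF$. Its \emph{rows} are the $B^m$, and its
\emph{columns} are the ordinary spectra $B_n=(B^m_n)_{m\ge0}$. Exchanging
rows and columns gives another bispectrum, the \emph{transpose}. We call
$B$ an \emph{$\Omega$-bispectrum} if all rows and columns are
$\Omega$-spectra. We call it \emph{symmetric} if $\Sigma_m$ acts on $B^m$
so that the iterates $S^p\sm B^m\to B^{p+m}$ are equivariant. Its columns
are then symmetric spectra.

For $X\in\BF$, the rows $(AX)^m=Q(S^m\sm X)$ form a symmetric bispectrum
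by (B2). The maps $S^1\sm(AX)^m\to(AX)^{m+1}$ are $\pi_*$-isomorphisms by
(B2) and (B3). Their adjoints are then $\pi_*$-isomorphisms of
$\Omega$-spectra, hence level equivalences. So $AX$ is an
$\Omega$-bispectrum. Let $\Phi X=(AX)_0$ be its zeroth column. This is a
symmetric $\Omega$-spectrum, and $\Phi$ preserves level equivalences.

\begin{lemma}\label{lem-bispectra}
For an $\Omega$-bispectrum $B$, a natural chain of level equivalences of
ordinary $\Omega$-spectra joins $U\Phi(B^0)$ to $B_0$. If $B$ is
symmetric, it is a chain of symmetric spectra joining $\Phi(B^0)$ to
$B_0$.
\end{lemma}

\begin{proof}
At level $m$ the chain is
\[
\bigl(Q(S^m\sm B^0)\bigr)_0\longrightarrow(QB^m)_0\longleftarrow B^m_0.
\]
By (B2) these maps respect the structure maps in $m$, and the group
actions if there are any. The maps $B^m\to\Omega B^{m+1}$ are level
equivalences, so $S^m\sm B^0\to B^m$ is a $\pi_*$-isomorphism by (B3).
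Thus each of the two arrows is the zeroth level of a $\pi_*$-isomorphism
of $\Omega$-spectra, and so is a weak equivalence of Kan complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-BF}]
Since $U$ preserves level trivial fibrations, $V$ preserves cofibrations.
If $i$ is a trivial cofibration in $\BF$ and $E$ is a symmetric
$\Omega$-spectrum, then $\Map(Vi,E)=\Map(i,UE)$ is a trivial Kan fibration
by (B1). So $Vi$ is a stable equivalence, and $(V,U)$ is a Quillen pair.
A Quillen pair is a Quillen equivalence when its right derived functor is
an equivalence~\cite[Proposition~1.3.13]{Hovey-book}. It is therefore
enough to show that $U$ induces an equivalence between the two categories
of $\Omega$-spectra with the level equivalences inverted. We work in these
localized categories.

For a symmetric $\Omega$-spectrum $E$, put $B^m=U\sh^mE$, so that
$B^m_n=E_{n+m}$. Let $\Sigma_m$ permute the last $m$ letters, and let
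$S^1\sm B^m\to B^{m+1}$ be adjoint to
$\lambda\colon\sh^mE\to\Omega\sh(\sh^mE)$. The $p$-fold iterate is
$\sigma^p\colon S^p\sm E_{n+m}\to E_{p+n+m}$ followed by the shuffle that
moves the first $p$ letters past the next $n$, so it is
$\Sigma_p\times\Sigma_m$-equivariant. Thus $B$ is a symmetric
$\Omega$-bispectrum with $B^0=UE$ and $B_0=E$, and
Lemma~\ref{lem-bispectra} gives $\Phi U\cong1$.

For an ordinary $\Omega$-spectrum $X$, the transpose of $AX$ has zeroth
row $U\Phi X$ and zeroth column $QX$. Lemma~\ref{lem-bispectra} gives
$U\Phi U\Phi\cong Q\cong1$. Hence $U\Phi\cong U(\Phi U)\Phi\cong1$.
\end{proof}

\subsection{The smash product}\label{subsec-smash}

Symmetric spectra are the modules over a commutative monoid in symmetric
sequences, and so have a closed symmetric monoidal smash product with
internal Hom denoted $\Hom$. We need only the following formulas from its
construction~\cite[Section~2.2]{HSS}. The unit is $F_0S^0$, and
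$F_mK\sm F_nL=F_{m+n}(K\sm L)$. The shift has left adjoint $-\sm F_1S^0$,
and $(X\sm F_1S^0)_n$ is a wedge of $n$ copies of $X_{n-1}$. Finally,
$\Hom(X,E)_n=\Map(X,\sh^nE)$, with adjoint structure map induced by
$\lambda\colon\sh^nE\to\Omega\sh^{n+1}E$.

The next theorem is proved in~\cite[Sections~5.3 and~5.5]{HSS}, from
which we take the idea of testing against $\Hom(X,E)$.

\begin{theorem}
The pushout smash product of two stable cofibrations is a stable
cofibration, which is trivial if either factor is. Moreover, any
transfinite composite of cobase changes of maps $j\sm X$, with $j$ a
stable trivial cofibration and $X$ any spectrum, is a stable equivalence.
\end{theorem}

\begin{proof}
Let $E$ be an injective $\Omega$-spectrum. The left adjoint of the shift
preserves level trivial cofibrations, so
$\lambda\colon\sh^nE\to\Omega\sh^{n+1}E$ is a level equivalence between
injective spectra. By Lemma~\ref{lem-injective} and the Yoneda lemma, it
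is a simplicial homotopy equivalence. Hence $\Hom(X,E)$, which is level
Kan by Lemma~\ref{lem-injective}, is an $\Omega$-spectrum for every $X$. By
\eqref{eq-trivial},
\[
\Map(j\sm X,E)=\Map(j,\Hom(X,E))
\]
is a trivial Kan fibration. The maps that $\Map(-,E)$ takes to trivial Kan
fibrations are closed under cobase change and transfinite composition.
This proves the second assertion.

Since $F_mi_r\boxprod F_ni_s=F_{m+n}(i_r\boxprod i_s)$, we have
$I\boxprod I\subseteq I\cof$. Adjunction in each variable in turn gives
$I\cof\boxprod I\cof\subseteq I\cof$. Now let $j\colon A\to B$ be a stable
trivial cofibration and let $g\colon X\to Y$ be any map. Then $j\sm Y$ is
a cobase change of $j\sm X$ followed by $j\boxprod g$. By the second
assertion and the two out of three axiom, $j\boxprod g$ is a stable
equivalence.
\end{proof}

\end{document}
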